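\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Expect}[1]{{\mathbb E}\left[{#1}\right]}
\newcommand{\Prob}[1]{{\mathbb P}[{#1}]}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\EMST}[1]{{\rm EMST}({#1})}
\newcommand{\RNG}[1]{{\rm RNG}({#1})}
\newcommand{\Rspace}{{\mathbb R}}
\newcommand{\diff}{\,{\rm d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Empty Lunes and a Short Proof of the Lower Bound for the Random
Euclidean Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Write $c \sqrt{n}$ for the leading term of the expected length of the
  Euclidean minimum spanning tree of $n$ uniformly random points in the unit
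  square. Draganov, Edelsbrunner, Rosenmeier and Saghafian proved
  $0.6289\ldots \leq c$ with the help of Poisson--Delaunay mosaics and
  persistent homology. We give an elementary proof of the slightly stronger
  bound $0.6292 \leq c$. It uses the fact that every edge of the tree has an
  empty lune, and one integral over the distance between two points. An
  optional extra step raises the bound to $0.6319$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

How long is the Euclidean minimum spanning tree (EMST) of $n$ independent,
uniformly distributed points in the unit square? Its expected length divided by
$\sqrt{n}$ converges to a positive constant, $c$; see Steele~\cite{Ste88} and
the earlier work of Beardwood, Halton and Hammersley~\cite{BHH59}. The value of
this constant remains open. Gilbert~\cite{Gil65} showed $c \leq 0.7072$, Avram
and Bertsimas~\cite{AvBe92} showed $0.6008 \leq c$, and the main theorem of
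Draganov, Edelsbrunner, Rosenmeier and Saghafian~\cite[Theorem~3.1]{DERS25} is
$0.6289\ldots \leq c$. We prove $0.6292 \leq c$ from first principles.

\smallskip
The starting point is an idea from \cite[Section~3.2]{DERS25}: if a graph is
known to contain the EMST, then the tree is at least as long as the $n-1$
shortest edges of this graph together. There it is applied to the \emph{Gabriel
graph}, which joins two points if the disk that has them as a diameter contains
no other point. This graph has too many short edges, and the work in
\cite{DERS25} goes into discarding some of them, by pairing them with acute
Delaunay triangles through persistent homology. Our observation is that no such
correction is needed if the disk is replaced by a larger region.

\smallskip
The \emph{lune} of two points $a \neq b$ in $\Rspace^2$ is the set of points at
distance less than $\norm{a-b}$ from both; see Figure~\ref{fig:lune}. For a
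finite set $A \subseteq \Rspace^2$, the \emph{relative neighborhood graph} of
Toussaint~\cite{Tou80}, denoted $\RNG{A}$, joins $a, b \in A$ if their lune is
\emph{empty}, meaning that it contains no point of $A$. The disk rules out the
longest edge of an obtuse triangle, and the lune does the same for acute
triangles as well. The triangles therefore never have to be counted. All we need
to know is the area of the lune.

\begin{figure}[hbt]
  \centering
  \begin{tikzpicture}[scale=1.6]
    \fill[blue!12] (0.5,-0.866) arc (-60:60:1) arc (120:240:1);
    \draw[gray] (0,0) circle (1);
    \draw[gray] (1,0) circle (1);
    \draw[dashed] (0.5,0) circle (0.5);
    \draw[thick] (0,0) -- (1,0);
    \draw[thick,dotted] (0,0) -- (0.45,0.62) -- (1,0);
    \fill (0,0) circle (0.03) node[left] {$a$};
    \fill (1,0) circle (0.03) node[right] {$b$};
    \fill (0.45,0.62) circle (0.03) node[right] {$p$};
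  \end{tikzpicture}
  \caption{\footnotesize The lune of $a$ and $b$ (\emph{shaded}) and the disk
  with diameter $ab$ (\emph{dashed}). The point $p$ excludes $ab$ from the
  relative neighborhood graph but not from the Gabriel graph.}
  \label{fig:lune}
\end{figure}

\smallskip
Three sections follow. Section~\ref{sec:2} proves two lemmas about empty lunes.
Section~\ref{sec:3} reviews the earlier lower bounds and derives the new ones.
Section~\ref{sec:4} closes with a question.

\section{Relative Neighborhood Graphs}
\label{sec:2}

We need one geometric and one probabilistic fact about the relative neighborhood
graph: it contains the EMST, and for random points it does not have many short
edges.

\subsection{Empty Lunes}
\label{sec:2.1}

The lune of two points at distance $r$ consists of two circular segments with
radius $r$ and angle $\frac{2\pi}{3}$. Each is a sector of area
$\frac{\pi}{3} r^2$ minus a triangle of area $\frac{\sqrt{3}}{4} r^2$, so the
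lune has area $\lambda r^2$, in which
\begin{align}
  \lambda &= \tfrac{2\pi}{3} - \tfrac{\sqrt{3}}{2} = 1.2283\ldots .
  \label{eqn:lambda}
\end{align}
The first lemma is classic; see Toussaint~\cite{Tou80}, and Gilbert and
Pollak~\cite{GiPo68} for the same property of Steiner trees.

\begin{lemma}
  \label{lem:lune}
  Let $A \subseteq \Rspace^2$ be finite. Then every edge of a Euclidean minimum
  spanning tree of $A$ belongs to $\RNG{A}$.
\end{lemma}
\begin{proof}
  Suppose $p \in A$ lies in the lune of a tree edge $ab$. Deleting $ab$ splits
  the tree into two parts, and we may assume that $p$ is in the part that
  contains $a$. Adding $pb$ gives a shorter spanning tree, a contradiction.
\end{proof}

\subsection{Short Edges}
\label{sec:2.2}

From now on, $A$ consists of $n \geq 2$ independent, uniformly distributed points
in $Q = [0, \sqrt{n}]^2$, so there is one point per unit area. Write
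$x_+ = \max \{x, 0\}$. Given a threshold $s > 0$, the \emph{deficit} is the total
amount by which the edges with empty lunes fall short of $s$:
\begin{align}
  D(s) &= \sum\nolimits_{ab \in \RNG{A}} (s - \norm{a-b})_+ .
\end{align}
We bound its expectation with the standard calculation that gives the expected
size and length of such graphs; compare Devroye~\cite{Dev88} and Aldous and
Shun~\cite{AlSh10}.

\begin{lemma}
  \label{lem:deficit}
  For every fixed $s > 0$, the deficit satisfies
  \begin{align}
    \limsup_{n \to \infty} \tfrac{1}{n} \Expect{D(s)}
      &\leq \pi \int_0^s (s-r) \, r \, e^{-\lambda r^2} \diff r .
    \label{eqn:deficit}
  \end{align}
\end{lemma}
\begin{proof}
  Assume $n > 4s^2$. The $\binom{n}{2} \leq \frac{1}{2} n^2$ pairs of points
  contribute equally to the expectation, so consider the first two points, $a$
  and $b$, and condition on $a$.

  If the disk with center $a$ and radius $s$ lies in $Q$, then $r = \norm{a-b}$
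  has density $2 \pi r / n$ on $[0,s]$. For $r \leq s$, the lune lies in this
  disk, so the other $n-2$ points all miss it with probability
  $(1 - \lambda r^2 / n)^{n-2}$.

  The probability that the disk does not lie in $Q$ is at most $4s / \sqrt{n}$.
  In this case, we use only that the pair contributes at most $s$, and nothing
  unless $b$ falls into the disk, which has probability at most $\pi s^2 / n$.
  Adding the two cases gives
  \begin{align}
    \tfrac{1}{n} \Expect{D(s)}
      &\leq \frac{n}{2} \left[ \int_0^s (s-r)
        \Big( 1 - \frac{\lambda r^2}{n} \Big)^{n-2} \, \frac{2 \pi r}{n} \diff r
        + \frac{4s}{\sqrt{n}} \cdot \frac{\pi s^3}{n} \right] .
  \end{align}
  After multiplying out, the second term is $2 \pi s^4 / \sqrt{n}$, which tends
  to $0$, and the first tends to the right-hand side of \eqref{eqn:deficit} by
  bounded convergence.
\end{proof}

\section{Euclidean Minimum Spanning Trees}
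\label{sec:3}

In this section, we combine the two lemmas to bound $c$ from below, after a look
at how the earlier bounds were obtained.

\subsection{Expected Length}
\label{sec:3.1}

Write $\norm{\EMST{A}}$ for the length of a minimum spanning tree of $A$. Passing
from the unit square to $Q$ multiplies all lengths by $\sqrt{n}$, so
\begin{align}
  c &= \lim_{n \to \infty} \tfrac{1}{n} \Expect{\norm{\EMST{A}}} .
  \label{eqn:constant}
\end{align}
The existence of the limit \cite{Ste88} serves only to define $c$, as our
arguments bound the lower limit directly.

\smallskip
Roberts~\cite{Rob68} obtained $\frac{1}{2} \leq c$ from nearest neighbor
distances. Avram and Bertsimas~\cite{AvBe92} expressed $c$ as a series by
counting the components formed by the edges below a threshold, and evaluated the
first terms numerically. The proof of $0.6289\ldots \leq c$ in \cite{DERS25}
rests on the radius distributions of critical edges and triangles in
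Poisson--Delaunay mosaics \cite{ENR17}. It also needs the persistence pairing,
two lemmas on boundary effects, and a transfer from the Poisson point process to
$n$ points. Experiments in the same paper place $c$ near $0.647$.

\smallskip
Buchin et al.~\cite{BGG26}, who list $0.6289$ as the known lower bound, study a
hierarchy of graphs between the EMST and the relative neighborhood graph. They
report a proposal to use this hierarchy for estimating $c$ from
above.\footnote{This is reference 15 in \cite{BGG26}, entitled \emph{The relative
neighborhood graph approach to the expected length of a random Euclidean minimum
spanning tree}. We know it only from the description given there.} Here we use
the relative neighborhood graph to bound $c$ from below.

\subsection{Lower Bound for Asymptotic Constant}
\label{sec:3.2}

Instead of sorting the edges to find the $n-1$ shortest, we charge $s$ for every
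edge of the tree and refund the deficit of the entire graph. This is valid for
every $s$. The best threshold is the one below which the graph has about $n$
edges in expectation, that is, $\frac{\pi}{2\lambda} (1 - e^{-\lambda s^2}) = 1$
or $\lambda s^2 = 1.52\ldots$, which we round to $\frac{3}{2}$.

\begin{theorem}
  \label{thm:main}
  Let $c$ be the limit of $1/\sqrt{n}$ times the expected length of the EMST of
  $n$ independent, uniformly distributed points in $[0,1]^2$. Then
  $0.6292 \leq c$.
\end{theorem}
\begin{proof}
  Every length $\ell$ satisfies $\ell \geq s - (s - \ell)_+$. Summing over the
  $n-1$ edges of the tree, which belong to $\RNG{A}$ by Lemma~\ref{lem:lune}, we
  get
  \begin{align}
    \norm{\EMST{A}} &\geq (n-1) s - D(s) .
    \label{eqn:key}
  \end{align}
  Take expectations, divide by $n$, and apply \eqref{eqn:constant} and
  Lemma~\ref{lem:deficit}. With the substitution $r = su$, this gives
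  \begin{align}
    c &\geq s \left( 1 - \pi s^2 \int_0^1 (1-u) \, u \,
        e^{-\lambda s^2 u^2} \diff u \right) .
    \label{eqn:bound}
  \end{align}
  It remains to evaluate the right-hand side for $\lambda s^2 = \frac{3}{2}$.
  For $y \geq 0$, the function $e^{-y}$ is at most its Taylor polynomial of
  degree $6$, so the integral is at most
  \begin{align}
    \sum_{k=0}^{6} \frac{(-3/2)^k}{k! \, (2k+2)(2k+3)}
      &= \tfrac{1}{6} - \tfrac{3}{40} + \tfrac{3}{112} - \tfrac{1}{128}
       + \tfrac{27}{14080} - \tfrac{27}{66560} + \tfrac{27}{358400}
       < 0.11223 .
  \end{align}
  Since $1.2283 < \lambda < 1.2284$, we have $s > 1.105$ and $\pi s^2 < 3.8366$.
  Hence,
  \[
    c \geq 1.105 \cdot (1 - 3.8366 \cdot 0.11223) > 0.6292 . \qedhere
  \]
\end{proof}

For comparison, the Gabriel graph gives \eqref{eqn:bound} with $\frac{\pi}{4}$ in
place of $\lambda$. The best threshold then yields $0.582\ldots$, which is the
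preliminary estimate in \cite[Section~3.2]{DERS25}.

\subsection{Long Edges}
\label{sec:3.3}

Theorem~\ref{thm:main} already implies the theorem of \cite{DERS25}. Its proof
ignores the amount by which tree edges exceed the threshold, and nearest neighbor
distances, as used by Roberts~\cite{Rob68}, recover a part of this amount.

\begin{theorem}
  \label{thm:extra}
  The constant in Theorem~\ref{thm:main} satisfies $0.6319 \leq c$.
\end{theorem}
\begin{proof}
  Keep $\lambda s^2 = \frac{3}{2}$, and root the tree at the first point. For
  each of the other $n-1$ points, $a$, the edge to its parent is at least as long
  as the distance, $d(a)$, to its nearest neighbor. Because
  $\ell = s - (s-\ell)_+ + (\ell-s)_+$, we may add the $n-1$ identically
  distributed terms $(d(a) - s)_+$ to the right-hand side of \eqref{eqn:key}.
  We have $\Prob{d(a) > r} \geq (1 - \pi r^2 / n)^{n-1}$ whenever
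  $\pi r^2 \leq n$, and
  $\Expect{(d(a)-s)_+} = \int_s^\infty \Prob{d(a) > r} \diff r$. By Fatou's
  lemma, we may therefore increase the right-hand side of \eqref{eqn:bound} by
  \[
    \int_s^\infty e^{-\pi r^2} \diff r
      \geq \int_s^\infty \frac{2\pi + r^{-2}}{2\pi + s^{-2}} \,
           e^{-\pi r^2} \diff r
      = \frac{s \, e^{-\pi s^2}}{2 \pi s^2 + 1}
      > \frac{1.105 \cdot 0.0215}{8.6732}
      > 0.0027 . \qedhere
  \]
\end{proof}

\section{Discussion}
\label{sec:4}

The contribution of this paper is a proof of the lower bound on $c$ that consists
of an edge exchange, an expectation over pairs of points, and
inequality~\eqref{eqn:key}. It does not touch the separate results of
\cite{DERS25} on chromatic persistence diagrams. Since \eqref{eqn:key} holds for
the deficit of any graph that contains the EMST, a sparser graph can only improve
the bound, which suggests a question:
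\begin{itemize}
  \item The $3$-hop relative neighborhood graph of \cite{BGG26} omits an edge if
  its endpoints are joined by a path of at most three shorter edges. Can its
  expected deficit be estimated by hand, and how much of the gap to the
  experimental value of $c$ does it close?
\end{itemize}

\end{document}
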